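\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,parskip,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}_{\geq0}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ltwo}{\mathbb{L}^2}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Oriented percolation in a columnar random environment:\\ a short proof under a first moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Jahnel, Lüchtrath and Vu proved that oriented bond-site percolation with randomly stretched columns has a percolating phase if the stretches have a finite moment of order $1+\varepsilon$. We give a short, self-contained proof in which one recursive inequality of Catalan type replaces the multiscale renormalisation. It needs only a finite first moment, and this condition is sharp.

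\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60K37, 82B43}
\end{abstract}

\section{Setting, results and discussion}

When the columns of a lattice are weakened at random, an infinite path has to cross barriers of every strength. The existence of such a path is usually proved by sorting the barriers into scales. Our aim is to show that, in the oriented planar model of~\cite{JLV}, an induction on the length of an interval is enough. The main result is Theorem~\ref{thm:main}. It follows from an explicit bound for an arbitrary fixed environment, given in Section~\ref{subsec:site}.

\subsection{Oriented percolation}

The lattice $\Ltwo$ has vertex set $V=\{(t,x)\in\Zz^2\colon t+x\text{ even}\}$ and an oriented edge from $(t,x)$ to $(t+1,x\pm1)$ whenever both points lie in $V$. We say that $(t,x)$ lies in \emph{row} $t$ and \emph{column} $x$. Paths follow the orientation, and ``left'' means a smaller value of $x$.

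\begin{definition}[Oriented percolation in random environment (OPRE), \cite{JLV}]
Take non-negative \emph{stretches} $(\xi_x)_{x\geq0}$ and $(\nu_{x,x+1})_{x\geq0}$, which form the \emph{environment}, and a \emph{connection function} $\kappa\colon[0,\infty)\to[0,1]$. Given the environment, all vertices and edges are open or closed independently. A vertex in column $x$ is open with probability $\kappa(\xi_x)$. An edge between columns $x$ and $x+1$, in either direction, is open with probability $\kappa(\nu_{x,x+1})$. The model \emph{percolates} if some infinite path has all its vertices and edges open.
\end{definition}

\begin{thm}[Percolation]\label{thm:main}
Let $(\xi_x)_{x\geq0}$ and $(\nu_{x,x+1})_{x\geq0}$ each be an i.i.d.\ sequence, with
\[
\E[\xi_0]<\infty\qquad\text{and}\qquad\E[\nu_{0,1}]<\infty .
\]
Let $(\kappa_\lambda)_{\lambda\geq0}$ be non-increasing connection functions such that, for some $\sigma>0$ and all $s\in\N$,
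\begin{equation}\label{eq:kappa}
\inf_{\lambda\geq0}\kappa_\lambda(s)\geq\e^{-\sigma s}\qquad\text{and}\qquad\lim_{\lambda\to\infty}\kappa_\lambda(s)=1 .
\end{equation}
Then there is $\lambda_c<\infty$ such that, for almost every environment and every $\lambda>\lambda_c$, the OPRE with connection function $\kappa_\lambda$ percolates almost surely. Moreover, an infinite open path starts at the origin with positive probability.
\end{thm}

This contains the main theorem of~\cite[Thm.~1.2]{JLV}, which assumes moments of order $1+\varepsilon$. It also answers the question raised there of whether first moments suffice.

\subsection{Related work and outlook}

Bramson, Durrett and Schonmann~\cite{BDS} used renormalisation to prove survival of the contact process in a random environment. For the unoriented square lattice with stretched columns, Hilário, Sá, Sanchis and Teixeira~\cite{HSST} obtained percolation under a $(1+\varepsilon)$-th moment and asked whether the first moment is the true dividing line. Guedes, Lima, Sá and Sanchis~\cite{GLSS} weakened the assumption to $\E[\nu\exp(c\sqrt{\log\nu});\,\nu\geq1]<\infty$ for a large constant $c$. The proof in~\cite{JLV} carries the scheme of~\cite{HSST} over to the OPRE. These last three proofs combine a decoupling inequality for renewal processes, a hierarchy of good and bad blocks, and inductive estimates for rectangle crossings. None of this is used here.

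Our argument comes from two other sources. The first is the method of Holley and Liggett~\cite{HL}, in which balancing the creation and destruction of empty intervals gives a Catalan recursion for the gaps of an auxiliary renewal measure. Liggett adapted the method to discrete time~\cite{L95} and to inhomogeneous contact processes~\cite{L92}. The latter paper is the closest to ours in spirit. It proves survival when a certain ratio of rates has mean less than one, and unboundedness of the right edge when the logarithm of that ratio has negative mean.

The second source is a correlation inequality for the one-dimensional contact process: given that a site is infected, gaps to its left and to its right are negatively correlated. It was conjectured by Konno~\cite[Conj.~4.5.2]{Konno} and proved by van den Berg, Häggström and Kahn~\cite{BHK}. Lemma~\ref{lem:BHK} is a site version of their result. We prove it in full, by the resampling argument that they sketch in~\cite[Sec.~3.1]{BHK}.

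This inequality lets one run the Holley--Liggett computation on the true model, with no auxiliary measure. To our understanding that connection lies behind Konno's conjecture, and we do not claim it as new. Our contribution is a form of the recursion that holds for arbitrary column parameters and charges each column only a bounded number of times. The law of large numbers is then all that we need from the environment, so stationary ergodic stretches would do equally well. We do rely on planarity and on invariance under time shifts, and the method does not cover stretched rows.

\subsection{Site percolation in a fixed environment}\label{subsec:site}

Fix numbers $p_x\in(0,1]$ for $x\geq0$. Consider independent site percolation on $\Ltwo$ in which the vertices of column $x$ are open with probability $p_x$. Let $\theta$ be the probability that an infinite path of open vertices starts at the origin. For $j\geq0$, put
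\[
\pi_j:=\prod_{x\geq0\colon|x-2j|\leq2}p_x\qquad\text{and}\qquad\rho_j:=\frac{1-\pi_j}{\pi_j^4}.
\]

\begin{proposition}[Explicit criterion]\label{prop:site}
For every such sequence $(p_x)_{x\geq0}$,
\begin{equation}\label{eq:bound}
\theta\geq\Big(\sum_{n\geq0}\frac1{\pi_n}\prod_{j=0}^{n-1}4\rho_j\Big)^{-1}.
\end{equation}
In particular, $\theta>0$ whenever
\begin{equation}\label{eq:average}
\limsup_{n\to\infty}\frac1n\sum_{x=0}^{n-1}\log\frac1{p_x}\leq\frac1{50}.
\end{equation}
\end{proposition}

\subsection{Sharpness and the stretched square lattice}

We record two complements, neither of which enters the proof of Theorem~\ref{thm:main}. The first shows that the moment condition cannot be weakened. Its proof is a Borel--Cantelli argument of the kind used in~\cite{HSST}.

\begin{proposition}[No percolation for infinite mean]\label{prop:sharp}
Let both sequences of stretches be i.i.d., with $\nu_{0,1}\geq1$ and $\E[\xi_0]+\E[\nu_{0,1}]=\infty$. Then, for every $p\in(0,1)$, the OPRE with $\kappa(s)=p^s$ almost surely does not percolate.
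\end{proposition}

The second shows that a first moment also suffices in the unoriented model of~\cite{HSST,GLSS}.

\begin{cor}[Stretched square lattice]\label{cor:square}
Let $(\nu_{x,x+1})_{x\geq0}$ be non-negative and i.i.d.\ with finite mean. On the square lattice $\Zz^2$, independently open each edge within a column with probability $p$, and each edge between columns $x$ and $x+1$ with probability $p^{\nu_{x,x+1}}$. If $p<1$ is close enough to $1$, then, for almost every environment, the cluster of the origin is infinite with positive probability.
\end{cor}

\section{Proofs}

We first deduce Corollary~\ref{cor:square} from Theorem~\ref{thm:main}. Section~\ref{subsec:core} contains the two lemmas on which the theorem rests, and Section~\ref{subsec:main} completes the proofs.

\subsection{The stretched square lattice}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
Identify the vertex $(t,x)$ of $\Ltwo$ with the edge $\{(t,x),(t+1,x)\}$ of the square lattice. Identify the oriented edge $(t,x)\to(t+1,x\pm1)$ with the edge $\{(t+1,x),(t+1,x\pm1)\}$. No edge of the square lattice is used twice, so this defines an OPRE with $\xi_x\equiv1$ and $\kappa(s)=p^s$. Its infinite open paths give infinite open paths in the square lattice. Now apply Theorem~\ref{thm:main} with $\kappa_\lambda(s)=(1-\e^{-1-\lambda})^s$.
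\end{proof}

\subsection{Site percolation in a fixed environment}\label{subsec:core}

We work with the site model of Section~\ref{subsec:site}. Throughout this subsection we assume that $p_x=1$ for all large $x$; the assumption is removed in Section~\ref{subsec:main}. All intervals are intervals of integers.

\subsubsection{Wet vertices, gaps and the recursion}

Call a vertex \emph{wet} if an infinite path of open vertices starts from it, and set
\[
W:=\{j\geq0\colon(0,2j)\text{ is wet}\},\qquad W':=\{j\geq0\colon(2,2j)\text{ is wet}\},\qquad u_j:=\P(j\in W).
\]
The sets $W$ and $W'$ have the same law, and $W'$ does not depend on rows $0$ and $1$. Since all distant columns are open, $W$ is almost surely non-empty and every $u_j$ is positive.

For $|i-j|\leq1$, fix a two-step path from $(0,2i)$ to $(2,2j)$, taking the one through $(1,2j+1)$ if $i=j$. Let $D_{i,j}$ be the event that its first two vertices are open. Then $D_{i,j}$ is independent of $W'$, and
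\begin{equation}\label{eq:D}
\P(D_{i,j})\geq\max\{\pi_i,\pi_j\},\qquad D_{i,j}\cap\{j\in W'\}\subset\{i\in W\}.
\end{equation}
In particular,
\begin{equation}\label{eq:u}
\pi_ju_{j+1}\leq u_j\qquad\text{and}\qquad\pi_ju_j\leq u_{j+1}.
\end{equation}

For $0\leq a\leq j<b$, the probabilities of a wet vertex with a gap to its left or to its right are
\[
L(a,j):=\P\big(j\in W,\ W\cap[a,j)=\emptyset\big),\qquad R(j,b):=\P\big(j\in W,\ W\cap(j,b)=\emptyset\big).
\]
We control both through a single quantity. For $0\leq a<b$, let
\begin{equation}\label{eq:F}
F(a,b):=\P\big(W'\cap[a,b)=\emptyset,\ W\cap[a,b)\neq\emptyset\big)=\P\big(W\cap[a,b)=\emptyset,\ W'\cap[a,b)\neq\emptyset\big).
\end{equation}
The two expressions agree because $W$ and $W'$ have the same law: a gap is filled as often as it is created. We also set $F(a,a):=u_a$.

A gap can be filled by a wet vertex next to it, which gives
\begin{equation}\label{eq:fill}
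\pi_jL(a,j)\leq F(a,j)\qquad\text{and}\qquad\pi_jR(j,b)\leq F(j+1,b).
\end{equation}
Indeed, for $a<j$, the event $\{j\in W',\,W'\cap[a,j)=\emptyset\}\cap D_{j-1,j}$ has probability at least $\pi_jL(a,j)$. It forces $j-1\in W$, so the first expression in~\eqref{eq:F} gives the first bound. For $j+1<b$, the second bound follows in the same way from $D_{j+1,j}$. In the remaining cases $a=j$ and $b=j+1$, the bounds read $\pi_ju_j\leq u_j$ and $\pi_ju_j\leq u_{j+1}$, and both hold.

Conversely, the creation of a gap involves a wet vertex with a shorter gap on each side. The next lemma, proved in Section~\ref{subsubsec:BHK}, separates these two gaps.

\begin{lemma}[Negative correlation across a wet vertex, cf.~\cite{BHK}]\label{lem:BHK}
Let $j\geq0$, and let $S_-\subset[0,j]$ and $S_+\subset[j,\infty)$ be finite. The events $A=\{W\cap S_-=\emptyset\}$, $B=\{W\cap S_+=\emptyset\}$ and $O=\{j\in W\}$ satisfy
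\[
\P(A\cap O\cap B)\,\P(O)\leq\P(A\cap O)\,\P(O\cap B).
\]
\end{lemma}

\begin{lemma}[Catalan recursion]\label{lem:rec}
Let $f(a,b):=F(a,b)/u_a$, so that $f(a,a)=1$. For all $0\leq a<b$,
\[
f(a,b)\leq\sum_{j=a}^{b-1}\rho_j\,f(a,j)\,f(j+1,b).
\]
\end{lemma}

\begin{proof}
On the second event in~\eqref{eq:F}, let $j$ be the largest element of $W'\cap[a,b)$. Then the events
\[
A_j:=\{W\cap[a,j)=\emptyset\},\qquad O_j:=\{j\in W'\},\qquad B_j:=\{W'\cap(j,b)=\emptyset\}
\]
occur, and $D_{j,j}$ fails because $j\notin W$. The event $D_{j,j}$ concerns only $(0,2j)$ and $(1,2j+1)$. Neither vertex can be reached from $(0,2i)$ with $i<j$, so $D_{j,j}$ is independent of $(A_j,O_j,B_j)$. By~\eqref{eq:D}, it follows that
\begin{equation}\label{eq:create}
F(a,b)\leq\sum_{j=a}^{b-1}(1-\pi_j)\,\P(A_j\cap O_j\cap B_j)
\end{equation}
and that $\pi_j\P(A_j\cap O_j)\leq\P(A_j\cap O_j\cap D_{j,j})\leq L(a,j)$.

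Now condition on rows $0$ and $1$. This does not affect $W'$, and it turns $A_j$ into the event $\{W'\cap S_-=\emptyset\}$ for a fixed set $S_-\subset[0,j]$. Applying Lemma~\ref{lem:BHK} to $W'$ and averaging over the two rows, we get
\[
\P(A_j\cap O_j\cap B_j)\leq\frac{\P(A_j\cap O_j)\,R(j,b)}{u_j}\leq\frac{L(a,j)\,R(j,b)}{\pi_ju_j}\leq\frac{F(a,j)\,F(j+1,b)}{\pi_j^4\,u_{j+1}},
\]
where the last step uses~\eqref{eq:fill} and~\eqref{eq:u}. Insert this into~\eqref{eq:create} and divide by $u_a$.
\end{proof}

\subsubsection{The correlation inequality}\label{subsubsec:BHK}

We use Harris' inequality~\cite{Harris}: two increasing functions of finitely many independent Bernoulli variables are non-negatively correlated. The idea, taken from~\cite{BHK}, is to generate the measure $\P(\,\cdot\mid O)$ from independent variables in a monotone way.

\begin{proof}[Proof of Lemma~\ref{lem:BHK}]
It suffices to prove the inequality with ``wet'' meaning ``joined to row $T$ by an open path'', and then to let $T\to\infty$. We may thus restrict to the finitely many vertices in rows $0,\dots,T$ that can be reached from some $(0,2i)$ with $i\in S_-\cup\{j\}\cup S_+$. In this proof, paths run from row $0$ to row $T$, and a \emph{route} is a path starting at $(0,2j)$. We view paths as functions of time and order them pointwise. By parity, the pointwise minimum and maximum of two paths are again paths. Hence, on $O$, there is a leftmost open route $\Gamma_-$ and a rightmost open route $\Gamma_+$.

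\emph{Step 1: Monotonicity.} For a configuration $\omega$ and a route $\gamma$, let $\omega^\gamma$ be obtained from $\omega$ by opening all vertices of $\gamma$. Write $\ell(\omega,\gamma)$, $r(\omega,\gamma)$, $\alpha(\omega,\gamma)$ and $\beta(\omega,\gamma)$ for the values of $\Gamma_-$, $\Gamma_+$, $\one_A$ and $\one_B$ in $\omega^\gamma$. We claim the following.
\begin{itemize}
\item[(a)] $\ell$ and $\alpha$ depend on $\omega$ only through the vertices strictly left of $\gamma$. They are increasing in $\gamma$ and decreasing in $\omega$.
\item[(b)] $r$ and $1-\beta$ depend on $\omega$ only through the vertices strictly right of $\gamma$. They are increasing in $\gamma$ and increasing in $\omega$.
\end{itemize}
Monotonicity in $\omega$ is clear. For the rest of~(a), let $\gamma\leq\hat\gamma$, and let $\omega$ and $\hat\omega$ agree strictly left of $\gamma$. If a path $\eta$ is open in $\hat\omega^{\hat\gamma}$, then $\min\{\eta,\gamma\}$ is open in $\omega^\gamma$, since each of its vertices lies either on $\gamma$, or on $\eta$ and strictly left of $\gamma$. If $\eta(0)\leq2j$, the new path has the same starting point as $\eta$. Therefore $\ell(\omega,\gamma)\leq\ell(\hat\omega,\hat\gamma)$ and $\alpha(\omega,\gamma)\leq\alpha(\hat\omega,\hat\gamma)$. This proves~(a), with equality when $\gamma=\hat\gamma$ by symmetry. Claim~(b) is the mirror image.

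\emph{Step 2: Resampling.} Let $\Q:=\P(\,\cdot\mid O)$. The event $\{\Gamma_-=\gamma\}$ says that $\gamma$ is open and $\ell(\omega,\gamma)=\gamma$. By~(a), neither this event nor the value of $\one_A$ on it involves the vertices strictly right of $\gamma$. So, by~(b), the $\Q$-law of $(\Gamma_+,\one_B)$ given $\Gamma_-=\gamma$ and $\one_A$ is the law of $(r,\beta)(\omega,\gamma)$ with $\omega\sim\P$. Likewise, the $\Q$-law of $(\Gamma_-,\one_A)$ given $\Gamma_+=\gamma$ is the law of $(\ell,\alpha)(\omega,\gamma)$.

Let $\omega_1,\omega_1',\omega_2,\omega_2',\dots$ be independent with law $\P$. Let $\gamma_0^+$ be independent of them, with the $\Q$-law of $\Gamma_+$. For $n\geq1$, define
\[
(\gamma_n^-,\alpha_n):=(\ell,\alpha)(\omega_n,\gamma_{n-1}^+),\qquad(\gamma_n^+,\beta_n):=(r,\beta)(\omega_n',\gamma_n^-).
\]
By the previous paragraph and induction, $(\gamma_n^-,\alpha_n,\gamma_n^+,\beta_n)$ has the $\Q$-law of $(\Gamma_-,\one_A,\Gamma_+,\one_B)$ for every $n$.

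\emph{Step 3: Harris' inequality.} Run the same recursion with the same configurations, but start from a deterministic route, and call the resulting indicators $\tilde\alpha_n$ and $\tilde\beta_n$. By~(a), (b) and induction, both $\tilde\alpha_n$ and $1-\tilde\beta_n$ are decreasing in every $\omega_k$ and increasing in every $\omega_k'$. Harris' inequality, applied to the variables $1-\omega_k$ and $\omega_k'$, gives
\[
\E[\tilde\alpha_n\tilde\beta_n]\leq\E[\tilde\alpha_n]\,\E[\tilde\beta_n].
\]
If some $\omega_k$ with $k<n$ is entirely open, then $\gamma_k^-$ is the leftmost of all routes in both runs, and so $(\tilde\alpha_n,\tilde\beta_n)=(\alpha_n,\beta_n)$. Since all $p_x$ are positive, the probability of this tends to $1$ as $n\to\infty$. Hence $\Q(A\cap B)\leq\Q(A)\,\Q(B)$, as required.
\end{proof}

\subsection{Proof of main results}\label{subsec:main}

\begin{proof}[Proof of Proposition~\ref{prop:site}]
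Suppose first that $p_x=1$ for all large $x$. The Catalan numbers $C_n=\frac1{n+1}\binom{2n}{n}\leq4^n$ satisfy $C_0=1$ and $C_n=\sum_{k=0}^{n-1}C_kC_{n-1-k}$. Lemma~\ref{lem:rec} and induction on $b-a$ therefore give
\[
f(a,b)\leq C_{b-a}\prod_{j=a}^{b-1}\rho_j\leq\prod_{j=a}^{b-1}4\rho_j .
\]
Decomposing according to the smallest element of $W$ and using~\eqref{eq:fill}, we obtain
\[
1=\sum_{n\geq0}L(0,n)\leq u_0\sum_{n\geq0}\frac{f(0,n)}{\pi_n}\leq u_0\sum_{n\geq0}\frac1{\pi_n}\prod_{j=0}^{n-1}4\rho_j .
\]
As $u_0=\theta$, this is~\eqref{eq:bound}.

For a general sequence, replace $p_x$ by $1$ for all $x>N$. This can only decrease the series in~\eqref{eq:bound}, and it does not change the probability that an open path joins the origin to row $N$. That probability is thus at least the right-hand side of~\eqref{eq:bound}. Letting $N\to\infty$ proves~\eqref{eq:bound}.

Finally, assume~\eqref{eq:average}. Put $h_j:=\log(1/\pi_j)$ and $m_n:=\frac1n\sum_{j=0}^nh_j$. Each $p_x$ occurs in at most three of the $\pi_j$, and $\pi_0,\dots,\pi_n$ involve only the columns up to $2n+2$. So $\limsup_n m_n\leq6/50<1/8$. Since $\rho_j\leq h_j\e^{4h_j}$, the inequality of arithmetic and geometric means yields, for all large $n$,
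\[
\frac1{\pi_n}\prod_{j=0}^{n-1}4\rho_j\leq\big(4m_n\e^{4m_n}\big)^n\leq\big(\sqrt{\e}/2\big)^n .
\]
Hence the series converges and $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a vertex of the OPRE \emph{usable} if it is open and all edges leaving it are open. Given the environment, vertices are usable independently, with probability
\[
p_x=\kappa_\lambda(\xi_x)\,\kappa_\lambda(\nu_{x-1,x})\,\kappa_\lambda(\nu_{x,x+1})
\]
in column $x$, where the middle factor is omitted for $x=0$. A path of usable vertices is open.

For $\mu,s\geq0$, let $\varphi_\mu(s):=\sup_{\lambda\geq\mu}\log\big(1/\kappa_\lambda(\lfloor s\rfloor+1)\big)$. By monotonicity of $\kappa_\lambda$ and~\eqref{eq:kappa},
\[
\log\big(1/\kappa_\lambda(s)\big)\leq\varphi_\mu(s)\leq\sigma(s+1)\quad\text{for }\lambda\geq\mu,\qquad\text{and}\qquad\lim_{\mu\to\infty}\varphi_\mu(s)=0 .
\]
In particular, all $p_x$ are positive. The stretches have finite means, so dominated convergence provides $\lambda_c<\infty$ with
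\[
\E[\varphi_{\lambda_c}(\xi_0)]+2\,\E[\varphi_{\lambda_c}(\nu_{0,1})]\leq1/50 .
\]
By the strong law of large numbers, almost every environment satisfies~\eqref{eq:average} for all $\lambda>\lambda_c$. For such an environment, Proposition~\ref{prop:site} shows that an infinite open path starts at the origin with positive probability. Percolation is not affected by changing finitely many vertices and edges, so it has probability one by Kolmogorov's zero--one law.
\end{proof}

It remains to treat stretches with infinite mean.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $s_n:=\xi_n+\nu_{n,n+1}$. The second Borel--Cantelli lemma, applied to a sequence of stretches with infinite mean, gives $\limsup_n s_n/n=\infty$ almost surely. Fix such an environment, a vertex $(t,x)$, and $n>x$. Between two consecutive rows there are $n$ edges within columns $0,\dots,n$, and they are all closed with probability at least $(1-p)^n$. During its first $M$ steps, an infinite open path from $(t,x)$ either stays in these columns or moves from column $n$ to column $n+1$. Such a path therefore exists with probability at most
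\[
\big(1-(1-p)^n\big)^M+Mp^{s_n}.
\]
For $M=\lceil n(1-p)^{-n}\rceil$, this tends to $0$ along any subsequence with $s_n/n\to\infty$. A union bound over the starting vertex finishes the proof.
\end{proof}

\end{document}
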